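# Tight Bounds on Worst-case Heap Usage under Partial Compaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory managers limit fragmentation by moving objects, but they can afford to move only a small part of what they allocate. Suppose that a program keeps at most $M$ words live, in objects of size at most $n$, and that its manager may move one word for every $c$ words allocated. This paper proves that the worst-case heap size is $\Theta(M\min\{c,\log n\})$, closing the gap left by Bendersky and Petrank and by Cohen and Petrank. The lower bound holds even for randomized managers and programs that never see an address. For deterministic managers we also obtain leading constants. The heap size is $(1+o(1))cM$ when $c\to\infty$ and $c=o(\log n)$. For power-of-two sizes and $M\gg n$, it is $(\frac12+o(1))M\log n$ when $c=\omega(\log n)$, the same as with no compaction. Our method treats the compaction budget as a resource and uses potential functions to find executions that exhaust it.

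## 1 Introduction

The heap that a program needs can be much larger than the data it keeps, because free space breaks into pieces too small to reuse. Robson [12,13] showed that a manager that never moves objects needs $\Theta(M\log n)$ words in the worst case. Here $M$ bounds the live data and $n$ bounds the object size. Compacting after every request removes this overhead, but is too slow. Runtimes therefore compact only in part, and it is natural to ask how much space a given amount of compaction saves.

Bendersky and Petrank [2] formalized the question with *$c$-partial* managers, which move at most a $1/c$ fraction of the volume allocated so far. They showed that $(c+1)M$ words suffice, so $O(M\min\{c,\log n\})$ words do. They also proved a lower bound, which Cohen and Petrank [3] strengthened. Up to constant factors, and for $c\le n$, these lower bounds amount to
$$M\left(\min\left\{c,\frac{\log n}{\log\log n}\right\}+\log c\right).$$
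This leaves a gap of up to a factor $\log\log n$. It also leaves open whether a tiny budget, such as $c=\log^{10}n$, improves on Robson's order of growth. To our knowledge, neither question has been resolved since.

In this paper, we close the gap. Two of our proofs can be phrased with the quantitative backward triples of Jin and Wang [6], which establish that *some* execution drives a resource counter down to a given level. We fix the heap size and take the manager's unspent compaction budget as the counter. A lower bound on the heap then follows from a subvariant that bounds the budget and eventually becomes negative.

The first challenge is to make used memory expensive to reuse while keeping very little of it live. We let each surviving object guard a group of former objects that are consecutive in address order, however far apart they lie.

The second challenge is to recover Robson's constant $\frac12$. His argument relies on very small surviving objects, which a compacting manager removes almost for free. We run his argument over short ranges of sizes and add up the results with a concave potential.

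Our results are asymptotic and do not improve the numerical bounds of [3] for practical parameters. When $c=\Theta(\log n)$, we determine the order of growth but not the leading constant. For arbitrary sizes, the constant also remains undetermined when $c=\omega(\log n)$.

This paper makes three contributions.

- We prove that the worst-case heap size is $\Theta(M\min\{c,\log n\})$ for all parameters, and that randomization does not change this order.
- We prove that the bound $(c+1)M$ has the optimal leading constant when $c\to\infty$ and $c=o(\log n)$.
- We prove that Robson's lower bound of $(\frac12-o(1))M\log n$ persists whenever $c=\omega(\log n)$, and that this threshold is exact for power-of-two sizes.

## 2 Overview

We first recall how fragmentation is forced (§2.1) and how backward triples work (§2.2). We then describe our approach (§2.3).

### 2.1 Prior Work: Fragmentation and Partial Compaction

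Robson's program allocates objects of sizes $1,2,4,\dots,n$ in turn. Before it allocates size $2^k$, it keeps only objects that cover a *mark*, where the marks form an arithmetic progression with difference $2^k$. Every new object must cover an unoccupied mark. Each doubling discards half of the marks and frees about half of the live data, so the heap grows by about $M/2$.

Compaction defeats this program, because a word moved off a mark can make room for a huge object. The programs of [2,3] therefore keep the used chunks of memory at some density $\delta>1/c$, so that evacuating a chunk costs more than refilling it earns. However, an object may be needed for the density of its chunk until the chunk is $1/\delta$ times its size. It then stays live for $\log(1/\delta)$ doublings. With $\delta\approx1/\log n$, this accounts for the factor $\log\log n$.

### 2.2 Prior Work: Backward Under-approximate Triples

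In the logic of Jin and Wang [6], an assertion maps each state to an amount of resource. A backward triple $[P]\,C\,[Q]$ says that from any state with at most $P$ units, some execution of $C$ ends with at most $Q$ units. Loops are handled by a *subvariant*, a family $P_0,P_1,\dots$ such that iteration $t$ satisfies $[P_t]\,C\,[P_{t+1}]$. A refinement of the triple certifies that the counter runs out along the execution, which gives a lower bound on a high-water mark. The resource may be both consumed and replenished.

### 2.3 This Work: Subvariants for the Compaction Budget

A compaction budget is a resource of this kind. Allocating $s$ words adds $s/c$ to it, and moving $s$ words subtracts $s$. Once a deterministic manager is fixed, all remaining choices belong to the client program, so a backward triple says exactly what an adversary needs. The proof rule is elementary, and our work lies in finding the subvariants.

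Call the interval where an object is first placed its *home*. Sort the homes of the objects of size $2^t$ by address. After $a$ further doublings, keep one object alive in every $m_a$ consecutive homes. A new object of size $2^{t+a}$ can then overlap at most $2(m_a-1)$ of these homes, unless the manager moves a survivor.

If each size is allocated in volume $X$, the two costs of this scheme are
$$\text{live volume}\approx X\sum_a \frac1{m_a},\qquad \text{fraction reused for free}\le\sum_a 2(m_a-1)2^{-a}.$$
Both series converge if $m_a$ grows like $2^{a/2}$, and delaying the growth makes the second one small. So $X$ can be a constant fraction of $M$ at *every* doubling.

We stop the growth at some $p<c$. Moving one word then releases at most $p$ words of guarded homes. If $V$ is the total length of the guarded homes after $k$ rounds, the budget is at most
$$P_k=\frac Vp-\left(\frac1p-\frac1c\right)kX .$$
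The guarded homes are almost disjoint, so $V$ cannot much exceed the heap size. In a small heap, $P_k$ therefore becomes negative.

## 3 Technical Details

We define the model and the proof rule in §3.1, and the guarding scheme in §3.2. The bounds are stated in §3.3. Logarithms are binary.

### 3.1 Model and Semantics

Fix integers $M\ge n=2^L$ with $L\ge1$, and a real $c\ge1$. A *client* allocates and frees objects of integer sizes in $[1,n]$. The *volume* of a set of objects is the sum of their sizes. A request sequence is *legal* if the live volume never exceeds $M$.

A *manager* serves the requests online, and keeps the live objects in disjoint intervals $[x,x+s)$ with $x\in\mathbb N$. Before placing a new object, it may move any live objects. Moves at other times would not help, since they can be postponed to the next allocation. The *home* of an object is its first interval.

Let $A$ be the volume allocated so far, including the current request. Let $Z$ be the volume moved so far, with repetitions. The *budget* is $r=A/c-Z$, and a manager is *$c$-partial* if $r\ge0$ throughout every legal sequence.

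The *high-water mark* of an execution is the least $H$ such that all objects stay in $[0,H)$. Let $\mathrm{HS}$ be the least $H$ that some deterministic $c$-partial manager guarantees on all legal sequences. Let $\mathrm{HS}_2\le\mathrm{HS}$ be the same quantity when all sizes are powers of two. We use two published upper bounds.

- **(U1)** $\mathrm{HS}\le(c+1)M$ [2].
- **(U2)** If $n$ divides $M$, then a manager that never moves objects serves all legal power-of-two sequences in $M(1+L/2)$ words [13].

Now fix a deterministic manager. A *state* consists of the heap, the manager's memory and the client's records. A *round* is a piece of client code, possibly with nondeterministic choices.

**Definition 1.** Let $P,Q$ map states to $\mathbb R\cup\{-\infty\}$. The triple $[P]\,C\,[Q]$ holds if, from every state $\sigma$ and budget $r\le P(\sigma)$, some legal execution of the round $C$ ends in a state $\tau$ with budget at most $Q(\tau)$.

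The following is the backward loop rule of [6], with real-valued assertions.

**Lemma 1 (Exhaustion).** *Suppose that $P_0\ge0$ in the initial state, that $[P_t]\,C_t\,[P_{t+1}]$ holds for $0\le t<T$, and that $P_T<0$ in every state. Then the manager is not $c$-partial.*

*Proof.* The initial budget is $0$. By induction on $t$, some legal execution of $C_0;\dots;C_{t-1}$ ends with budget at most $P_t$. For $t=T$ this budget is negative. ∎

We always take $P_t=-\infty$ on states that are not reached by $t$ legal rounds of the client under discussion.

### 3.2 Plots and Parcels

A *schedule* is a sequence of positive integers $m_0=1,m_1,m_2,\dots$, each dividing the next.

At the end of round $t$, the client *registers* some disjoint intervals of equal length, the *plots* of generation $t$. Each plot has its own *anchor*. This is a live object that was allocated in round $t$, has not been moved, and has a home that meets the plot. All other objects of round $t$ are freed.

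The plots of a generation are ordered by address and partitioned into *parcels* of consecutive plots, initially singletons. The *keeper* of a parcel is its smallest anchor, with ties broken to the left. In round $k$, the client performs two operations on every generation $t<k$.

- **Thin**, at the start of the round. From left to right, merge every $m_{k-t}/m_{k-t-1}$ consecutive parcels, allowing fewer in the last merge. Free the anchors that cease to be keepers.
- **Drop**, at the end of the round. If a keeper was moved during the round, free it, and delete its parcel and the plots in it.

Plots that have not been deleted are *active*.

**Lemma 2 (Parcels).** *Let $t<k$ and $m=m_{k-t}$.*

*(a) After Thin in round $k$, generation $t$ has live volume at most $W/m+s$. Here $W$ is the volume of the anchors of its active plots, freed or not, and $s$ bounds the size of an anchor.*

*(b) Let $B$ be the home of an object allocated in round $k$. Among the plots of generation $t$ that are active at the end of round $k$, let $J$ be a consecutive run whose anchors all have homes meeting $B$. Then $|J|\le2(m-1)$.*

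*Proof.* Thin merges from the left and Drop deletes whole parcels. By induction, after Thin every parcel has exactly $m$ plots, except that the rightmost may have fewer. The keeper of a full parcel has at most $1/m$ of the volume of its anchors. This proves (a).

The keeper of a parcel that survives round $k$ occupies its home throughout that round, so its home is disjoint from $B$. Thus $J$ omits at least one plot of every parcel. Being consecutive, it meets at most two parcels. This proves (b). ∎

### 3.3 Bounds on the High-water Mark

**Theorem 1 (Order of growth).** *For all $M$, $n$ and $c$,*
$$\tfrac1{1344}M\min\{c,L\}\le\mathrm{HS}_2\le\mathrm{HS}\le5M\min\{c,L\}.$$
*Moreover, there is a distribution over legal power-of-two sequences on which every randomized $c$-partial manager has expected high-water mark at least the left-hand side.*

*Proof.* By the client of §4.1. See Appendix A.1. ∎

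**Theorem 2 (Frequent compaction).** *For every $\varepsilon>0$ there is $\gamma$ such that, if $\gamma\le c\le L/\gamma$, then*
$$(1-\varepsilon)cM\le\mathrm{HS}_2\le\mathrm{HS}\le(c+1)M.$$

*Proof.* By Lemma 1 and the client of §4.2. See Appendix A.2. ∎

**Theorem 3 (Rare compaction).** *For every $\varepsilon>0$ there is $\gamma$ such that, if $L\ge\gamma$ and $c\ge\gamma L$, then*
$$\mathrm{HS}_2\ge(1-\varepsilon)ML/2.$$

*Proof.* By Lemma 1 and the client of §4.3. See Appendix A.3. ∎

Neither range of $c$ can be extended to $c=\Theta(L)$. We show this with a manager that evacuates sparse cells, an idea from [3].

**Proposition 1.** *If $L\to\infty$, $M/n\to\infty$ and $c/L\to\rho\in(0,\infty)$, then*
$$\mathrm{HS}_2\le\big(\rho(1-e^{-1/(2\rho)})+o(1)\big)ML.$$

*Proof.* See Appendix A.4. ∎

**Corollary 1.** *Let $c$, $L$ and $M/n$ tend to infinity with $c/L\to\rho\in[0,\infty]$. Then $\mathrm{HS}_2=(1+o(1))M\min\{c,L/2\}$ if and only if $\rho\in\{0,\infty\}$.*

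*Proof.* For $\rho=0$, use Theorem 2. For $\rho=\infty$, use Theorem 3 and (U2), with $M$ rounded up to a multiple of $n$. Otherwise use Proposition 1 and the inequality $\rho(1-e^{-1/(2\rho)})<\min\{\rho,\frac12\}$. ∎

## 4 Case Studies

This section presents the three clients. The parameters of each are local to its subsection and its proof.

### 4.1 An Oblivious Client

A client that cannot see addresses cannot form parcels, so it chooses its survivors at random. Assume $\min\{c,L\}\ge32$. Let $p=2^\ell$ be the largest power of two that is at most $\min\{c,L\}/16$. Let $X$ be the largest multiple of $2^p$ that is at most $M/20$. Put
$$N_t=X/2^t,\qquad j(a)=\min\{\ell,\max\{0,\lfloor(a-10)/3\rfloor\}\}.$$

```
for k = 0, ..., p-1:
    for each t < k:
        free all but the first ceil(N_t / 2^j(k-t)) objects of generation t
    allocate generation k, consisting of N_k objects of size 2^k
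    order generation k uniformly at random
```

The accounting of §2.3 now holds only in expectation, so we analyze this client directly.

### 4.2 A Client for Frequent Compaction

Let $0<\varepsilon\le\frac14$ and $c\ge2/\varepsilon$. Choose an integer $\ell\ge0$ with $1/\varepsilon\le(1-\varepsilon)c/2^\ell<2/\varepsilon$. Put $b=\lfloor(1-\varepsilon)c/2^\ell\rfloor$ and $p=b2^\ell$, so that
$$b<2/\varepsilon,\qquad (1-2\varepsilon)c\le p\le(1-\varepsilon)c.$$
Let $a_0=\lceil\log(12/\varepsilon^2)\rceil$ and $C=a_0+4$. The schedule is
$$m_a=1\quad(a<a_0),\qquad m_a=\min\{p,\;b2^{\lfloor(a-a_0)/2\rfloor}\}\quad(a\ge a_0).$$
Let $\nu=2^{\lfloor L/2\rfloor}$ and $T=\lfloor L/2\rfloor+1$. Let $X$ be the largest multiple of $\nu$ that is at most $\varepsilon M/C$. Write $V$ for the total length of the active plots.

```
/* precondition: budget 0 */
for k = 0, ..., T-1:
    /* subvariant: P_k = V/p - (1/p - 1/c) k X */
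    Thin
    allocate X/2^k objects of size 2^k
    Drop
    free the new objects that have been moved
    register the home of each other new object, with that object as anchor
/* postcondition: budget < 0, if the heap is small */
```

### 4.3 A Client for Rare Compaction

Here each round runs Robson's program on $K+1$ consecutive sizes. Let $0<\theta<\frac1{20}$, and define the constants
$$\eta=\tfrac12\theta^{1/\theta},\quad q=\lceil\log(1/\theta)\rceil,\quad b=\lceil2/\theta\rceil,\quad d=\lceil\log(8b/\eta)\rceil,$$
$$K=\lceil(q+d)/\theta\rceil,\qquad S=K+q+d .$$
Let $T=\lfloor(L-q)/S\rfloor$ and $M'=(1-4\theta)M$. Let $p$ be the least number of the form $b2^i$, with $i\ge0$, that is at least $L/\theta$. For $L\ge2$ we have $p\le2L/\theta$. The schedule is $m_a=\min\{p,b2^{a-1}\}$ for $a\ge1$.

The *cells of level $k$* are the real intervals $[i\lambda_k,(i+1)\lambda_k)$, where $i\in\mathbb N$ is the *index* and $\lambda_k=2^k/(2^q+1)$. In round $t$, put $s=tS$. Call the cells of level $s$ *fine* and those of level $s+K+q$ *coarse*. Given an offset $\xi$, a fine cell is *$j$-marked* if its index is congruent to $\xi$ modulo $2^{q+j}$.

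An object of size $2^{s+j}$ has length $(2^{q+j}+2^j)\lambda_s$. Its home therefore contains at least $2^{q+j}$ consecutive fine cells, one of which is $j$-marked. The leftmost such cell is the object's *mark*.

```
/* precondition: budget 0 */
for t = 0, ..., T-1:
    /* subvariant: P_t = (Φ_{tS} - tΓ)/Λ, defined in Appendix A.3 */
    Thin
    choose ξ in {0, ..., 2^(K+q) - 1}
    for j = 0, ..., K:
        free this round's objects whose mark is not j-marked
        allocate as many objects of size 2^(s+j) as possible,
            keeping this round's live volume at most M'
        free this round's objects that have been moved
    for each live object of this round:
        register the coarse cell containing its mark, with the object as anchor
    Drop
/* postcondition: budget < 0, if the heap is small */
```

The surviving objects have not been moved, so their marks are distinct. Each coarse cell contains exactly one $K$-marked cell, so the registered plots are distinct too.

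These plots are larger than their anchors and may overlap older plots heavily. We therefore cannot use their total length as in §4.2, and the potential $\Phi$ takes its place.

## 5 Related Work

*Allocation without Moves.* Robson [12,13] proved the logarithmic bounds and solved the power-of-two case. Luby et al. [8] gave further tight bounds for online allocation. The inner loop of §4.3 is Robson's marking argument, with a random offset and slightly shrunken cells. Bender et al. [1] proved a logarithmic lower bound for randomized allocators, using a workload that frees a random fraction of every size class in each round. The client of §4.1 is of the same kind, but its thinning stops at rate $1/p$ and its analysis accounts for moves.

*Partial Compaction.* The model, the bound (U1) and the closest lower bounds are due to Bendersky and Petrank [2] and Cohen and Petrank [3]. From that work we take two tactics: keeping enough data live to make reuse costly, and freeing objects once they are moved. We replace their density condition on chunks by guarding in address order. Keeping one item in every $m$ of a sorted list is an old device in approximate selection [9].

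*Memory Reallocation.* Kuszmaul [7], Farach-Colton et al. [4] and Ce Jin [5] study heaps that are almost full, where a manager may move many words per allocated word. Our results concern the other end of this trade-off, where it moves at most one.

*Under-approximate Reasoning.* O'Hearn [10] introduced incorrectness logic, and Raad et al. [11] used backward triples to prove non-termination. Jin and Wang [6] made these triples quantitative and applied them to the costs and high-water marks of given programs. We state the proofs of Theorems 2 and 3 in the form of their subvariant rule.

## A Proofs

### A.1 Proof of Theorem 1

**Upper bound.** Rounding sizes up to powers of two at most doubles the live volume, and some multiple of $n$ lies in $[2M,3M]$. So (U2) gives $\mathrm{HS}\le3M(1+L/2)\le5ML$. Also, (U1) gives $\mathrm{HS}\le2cM$.

For the lower bound, if $\min\{c,L\}<32$, it suffices to allocate $M$ objects of size $1$. Otherwise use the client of §4.1.

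**Legality.** We have $M/2^p\ge2^{15L/16}\ge2^{30}$, so $X\ge M/21$. The live volume in round $k$ is at most
$$\sum_{a=0}^{k}\big(X2^{-j(a)}+2^{k-a}\big)\le X\Big(13+3\sum_{j\ge1}2^{-j}+1\Big)+2^{p}=17X+2^p\le M .$$
The total volume allocated is $A=pX$. Let $Z\le A/c$ be the total volume moved, and let $H$ be the high-water mark.

**Groups.** Fix the manager's random bits. Let $E_t$ be the list of objects of generation $t$ that are not moved in round $t$. Their homes are disjoint, and we sort the list by address. The list is independent of the random order on generation $t$, because that order affects no request before round $t+1$.

For $1\le j\le\ell$, cut $E_t$ from the left into *$j$-groups* of $g_j=2^{2j+5}$ objects, leaving a remainder of fewer than $g_j$. Any two groups are nested or disjoint. Call the first $\lceil N_t/2^j\rceil$ objects in the random order the *$j$-survivors*.

A $j$-group is *sparse* if it has fewer than $2^{j+4}$ $j$-survivors. Its number of $j$-survivors is hypergeometric, with mean $\mu\ge2^{j+5}$ and variance at most $\mu$. By Chebyshev's inequality, it is sparse with probability at most $4/\mu\le2^{-j-3}$. Summing over $j$, the volume $R$ of the objects in sparse groups satisfies $\mathbb E R\le A/8$.

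A group is *evicted* if at least a $1/(2p)$ fraction of its objects are moved during the execution. The maximal evicted groups are disjoint, so the objects in evicted groups have volume at most $2pZ$.

**Reuse.** Call an object of $E_t$ *covered* if its home meets the home of an object from a later round. The uncovered objects of all the lists have disjoint homes, so their volume is at most $H$.

Let $B$ be the home of an object of round $k$. Let $t<k$ and $j=j(k-t)$. The objects of $E_t$ whose homes meet $B$ form a consecutive run. Every member of this run that is live in round $k$ must have been moved.

- If $j=0$, all members are live, so all have been moved.
- If $j\ge1$, the run consists of whole $j$-groups and fewer than $2g_j$ *leftover* objects. A whole group that is not sparse has at least $2^{j+4}\ge g_j/(2p)$ moved objects, so it is evicted.

If $j(a)=j\ge1$, then $a\ge10+3j$. So the leftover objects for $B$, over all $t$, have volume at most
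$$\sum_{j\ge1}2g_j\sum_{a\ge10+3j}2^{k-a}=2^k\sum_{j\ge1}2^{-j-3}=|B|/8 .$$
Over all $B$, they have volume at most $A/8$.

**Conclusion.** Every object is moved, uncovered, in a sparse group, in an evicted group, or leftover. Hence
$$A\le Z+H+R+2pZ+A/8 .$$
Since $(2p+1)Z\le3pA/c\le A/4$, we obtain
$$\mathbb EH\ge\frac A2=\frac{pX}2\ge\frac{M\min\{c,L\}}{2\cdot32\cdot21}.$$
Averaging over the manager's bits gives the randomized claim. For a deterministic manager, some sequence attains at least the mean. ∎

### A.2 Proof of Theorem 2

The upper bound is (U1). For the lower bound, use the client of §4.2. Its schedule satisfies
$$\sum_{a\ge1}2(m_a-1)2^{-a}\le 2b2^{-a_0}\sum_{i\ge0}2^{\lfloor i/2\rfloor-i}=6b2^{-a_0}\le\varepsilon,\tag{1}$$
$$\sum_{a\ge0:\;m_a<p}\frac1{m_a}\le a_0+\frac4b\le C.\tag{2}$$
Take $L$ large enough that $\nu\le\varepsilon M/(2C)$. Then $X\ge\varepsilon M/(2C)$. Fix a deterministic manager that stays within $H\le(1-\varepsilon)(1-2\varepsilon)pM$ on all legal power-of-two sequences.

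**The plots are almost disjoint.** Consider the end of any round, and let $B$ be an active plot of generation $k$. It is the home of an object of round $k$.

For $t<k$, every plot of generation $t$ that is active now was active at the end of round $k$. By Lemma 2(b), at most $2(m_{k-t}-1)$ of these plots meet $B$, and each has length $2^t$. By (1), older active plots cover at most $\varepsilon|B|$ of $B$.

Plots of one generation are disjoint, so the union of all active plots has length at least $(1-\varepsilon)V$. Therefore
$$V\le H/(1-\varepsilon)\le(1-2\varepsilon)pM.\tag{3}$$

**Legality.** Suppose that the rounds before round $k$ were legal, so that (3) holds when it starts. The active plots of any one generation have total length at most $X$. By Lemma 2(a) and (2), the live volume in round $k$, including the new objects, is at most
$$V/p+CX+\sum_{t<k}2^t\le(1-2\varepsilon)M+\varepsilon M+\nu\le M.$$

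**The subvariant.** Let $z$ be the volume moved in round $k$. A moved new object fails to contribute its own size to $V$. A moved keeper deletes plots of total length at most $p$ times its size. Hence $\Delta V\ge X-pz$, and
$$\Delta r=\frac Xc-z\le\frac{\Delta V}p-\Big(\frac1p-\frac1c\Big)X.$$
This is the triple $[P_k]\,C_k\,[P_{k+1}]$. Initially $P_0=0$.

**Exhaustion.** We have $1/p-1/c\ge\varepsilon/c$ and $T>L/2$. By (3),
$$P_T\le M-\frac\varepsilon c\cdot\frac L2\cdot\frac{\varepsilon M}{2C},$$
which is negative if $L>4Cc/\varepsilon^2$. By Lemma 1, the manager is then not $c$-partial. Thus
$$\mathrm{HS}_2>(1-\varepsilon)(1-2\varepsilon)pM\ge(1-5\varepsilon)cM.$$
All our conditions on $c$ and $L$ follow from $\gamma\le c\le L/\gamma$ for a large enough $\gamma=\gamma(\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎

### A.3 Proof of Theorem 3

Use the client of §4.3, with $L$ large enough that $T\ge1$. Fix a deterministic manager that stays within $H$ on all legal power-of-two sequences. Put
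$$\kappa=\frac{2^q}{2^q+1}\ge1-\theta,\qquad \Lambda=\frac{2^{2K+q+2}p}{\eta},\qquad\Gamma=(1-10\theta)\frac{(K+1)M}2 .$$

**Legality.** All sizes are at most $2^{TS}\le\theta n\le\theta M$. The anchors of one generation were live together, so their volume is at most $M$. By Lemma 2(a), the older keepers in any round have volume at most
$$M\sum_{a=1}^T\frac1{m_a}+\sum_{t<T}2^{tS+K}\le M\Big(\frac2b+\frac Tp\Big)+2\theta M\le4\theta M.$$
The current round adds at most $M'$. So the client is legal for every choice of offsets.

**The potential.** Let $H'\le H+\theta M$ be the least multiple of $\lambda_{TS}$ that is at least $H$. All plots lie in $[0,H')$. For a cell $Q$, define its *density*
$$u(Q)=\frac1{|Q|}\sum_{G\text{ an active plot}}|G\cap Q|.$$
For $k\le TS$, define
$$\Phi_k=\sum_{Q\subseteq[0,H')\text{ of level }k}|Q|\,\psi(u(Q)),\qquad\text{where }\psi(u)=\min\{1,(u+\eta)^\theta\}.$$
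The function $\psi$ is concave, nondecreasing and $(1/\eta)$-Lipschitz on $[0,\infty)$. This gives three properties.

- We have $0\le\Phi_k\le H'$.
- For a fixed set of plots, $\Phi_{k+1}\ge\Phi_k$.
- Deleting plots of total length $D$ lowers $\Phi_k$ by at most $D/\eta$.

Fix the state at the start of round $t$, put $s=tS$, and choose $\xi$ uniformly at random. Let $z$ be the volume moved in the round, $N$ the total length of the new plots, and $D$ the total length deleted by Drop. A parcel has at most $p$ plots, and each is at most $2^K$ times as long as the keeper. Hence
$$D\le2^Kpz.\tag{4}$$

**Claim 1.** $\mathbb E[N+2^Kz]\ge(1-7\theta)(K+1)M/2$.

*Proof.* During step $j$ of the inner loop, give each live object of this round the value $\kappa2^{s+j}$. After step $K$, the total value is $N$.

For $j\ge1$, the execution before step $j$ depends only on $\xi$ modulo $2^{q+j-1}$. Conditioned on this residue, each live object survives the first line of step $j$ with probability $\frac12$. Its value doubles, so the expected total value is unchanged. The expected surviving volume is at most $M'/2$.

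Every step, including step $0$, therefore allocates expected volume at least $M'/2-\theta M=(1-6\theta)M/2$. Each allocated word adds value $\kappa$. Freeing a moved object loses value at most $2^K$ times its size. Summing over the $K+1$ steps proves the claim. ∎

Call a fine cell *open* if its density at the start of the round is at most $\eta$. This does not depend on $\xi$. Write $N=N_{\rm o}+N_{\rm c}$, where $N_{\rm o}$ is the total length of the new plots whose marks are open.

**Claim 2.** $N_{\rm c}\le2^{K+q+1}D/\eta$.

*Proof.* Let $Q$ be the mark of a new plot. It lies in the home of an object of this round. A plot of generation $t-a$ is a cell of length $2^{-d-(a-1)S}|Q|$, so it is contained in $Q$ or disjoint from it.

If such a plot lies in $Q$, the home of its anchor meets $Q$. By Lemma 2(b), at most $2m_a\le b2^a$ of these plots remain after Drop. The remaining older plots thus give $Q$ density at most
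$$\sum_{a\ge1}b2^a2^{-d-(a-1)S}\le4b2^{-d}\le\eta/2.$$
If $Q$ is not open, Drop has therefore deleted length at least $\eta|Q|/2$ inside $Q$. The marks are disjoint, and each new plot has length $2^{K+q}|Q|$. ∎

Let $\Phi'$ be the potential at the coarse level, after registration and before Drop.

**Claim 3.** $\mathbb E\Phi'-\Phi_s\ge(1-2\theta)\,\mathbb EN_{\rm o}$, *where $\Phi_s$ is taken at the start of the round.*

*Proof.* Fix a coarse cell $G$, and let $u$ be its density at the start of the round. Let $\pi$ be the probability that $G$ is registered with an open mark. The $K$-marked cell of $G$ is uniformly distributed among its fine cells, so the open cells make up at least a fraction $\pi$ of $G$.

Choose a subset of the open cells' union of length exactly $\pi|G|$. On this subset, $\psi(u(Q))\le(2\eta)^\theta=\theta$. If $\pi<1$, then on the rest of $G$ the average of $u(Q)+\eta$ is at most $(u+\eta)/(1-\pi)$. By Jensen's inequality for $x\mapsto\min\{1,x^\theta\}$, the average of $\psi(u(Q))$ there is at most $(1-\pi)^{-\theta}\psi(u)$.

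So the contribution of $G$ to $\Phi_s$, divided by $|G|$, is at most
$$\theta\pi+(1-\pi)^{1-\theta}\psi(u)\le\theta\pi+\big(1-(1-\theta)\pi\big)\psi(u).$$

If $G$ is registered, its density becomes at least $1$. Otherwise its density stays $u$. Its expected contribution to $\Phi'$, divided by $|G|$, is thus at least $\pi+(1-\pi)\psi(u)$.

The difference between the two bounds is $\pi(1-\theta-\theta\psi(u))\ge(1-2\theta)\pi$. Multiply by $|G|$ and sum over $G$. ∎

**The subvariant.** Let $\Delta\Phi$ be $\Phi_{s+S}$ at the end of the round minus $\Phi_s$ at its start. By Claim 3 and the properties of $\Phi$,
$$\mathbb E\Delta\Phi\ge(1-2\theta)\mathbb EN-\mathbb EN_{\rm c}-\mathbb ED/\eta.$$
We have $2^K+(2^{K+q+1}+1)2^Kp/\eta\le\Lambda$. So Claim 1, Claim 2 and (4) give
$$\mathbb E[\Delta\Phi+\Lambda z]\ge(1-9\theta)(K+1)M/2.$$
The client chooses a $\xi$ for which $\Delta\Phi+\Lambda z$ is at least this bound.

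Assume $c\ge2\Lambda/\theta$. The round allocates at most $(K+1)M$ words, so
$$\Delta r\le\frac{(K+1)M}c-z\le\frac{\Delta\Phi-\Gamma}\Lambda.$$
This is the triple $[P_t]\,C_t\,[P_{t+1}]$ for $P_t=(\Phi_{tS}-t\Gamma)/\Lambda$. Initially $P_0\ge0$.

**Exhaustion.** If $H'<T\Gamma$, then $P_T<0$ in every state. By Lemma 1, a $c$-partial manager must therefore have $H\ge T\Gamma-\theta M$.

Since $(K+1)/S\ge1-\theta$ and $T\ge(L-q)/S-1$, this gives
$$\mathrm{HS}_2\ge(1-11\theta)ML/2-O_\theta(M).$$
Because $p\le2L/\theta$, the assumption on $c$ holds whenever $c\ge2^{2K+q+4}L/(\eta\theta^2)$. Taking $\theta$ small and then $\gamma$ large completes the proof. ∎

### A.4 Proof of Proposition 1

Put $\delta=1/(c+1)$, $w=\lceil\log(c+1)\rceil$ and $\beta=\sum_{a=0}^{w-1}(2^{-a}-\delta)$. Every term of this sum is positive. We have $w=o(L)$ and $\beta\to2$, so we may assume $\beta\ge1$. Define the nonincreasing sequence
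$$\Delta_j=M\quad(j<w),\qquad \Delta_j=\frac M\beta\Big(1-\frac\delta\beta\Big)^{j-w}\quad(j\ge w).$$
For every $j$,
$$\sum_{i\le j}\Delta_i\max\{\delta,2^{i-j}\}\ge M.\tag{5}$$
For $j<w$, the term $i=j$ suffices. For $j\ge w$, the left side is at least $\delta\sum_{i=w}^{j-1}\Delta_i+\beta\Delta_j=M$.

Divide the heap into consecutive zones $0,\dots,L$. The width of zone $i$ is $\Delta_i$ rounded up to a multiple of $n$. To place an object of size $2^j$, find an aligned interval of length $2^j$ in zones $0,\dots,j$ that is at most a fraction $\delta$ occupied. Remove its occupants, place the object there, and then place the removed objects recursively. They are strictly smaller, so the recursion terminates.

Such an interval always exists. Zone $i$ holds only aligned objects of size at least $2^i$. If no interval qualified, every aligned interval of length $2^j$ in a zone $i\le j$ would be at least a fraction $\max\{\delta,2^{i-j}\}$ occupied. By (5), the objects already placed would have volume at least $M$, contradicting legality.

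A request of size $s$ causes moves of volume at most $s(\delta+\delta^2+\cdots)=s/c$, so the manager is $c$-partial. Its heap has size at most
$$wM+\frac M\delta\Big(1-\Big(1-\frac\delta\beta\Big)^{L+1}\Big)+(L+1)n=\big(\rho(1-e^{-1/(2\rho)})+o(1)\big)ML.\qquad∎$$
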